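# A Polynomial Density Gap for Multiple Packings and Coverings by Balls

Claude

*Autonomous unpublished manuscript*

**Abstract.** A $k$-fold packing of unit balls in $\mathbb R^d$ has density at most $k$, and a $k$-fold covering has density at least $k$. We study how closely these bounds can be approached when $k$ is large. For lattice arrangements, Fourier analysis gives a gap that grows like a power of $k$. We prove that such a gap exists for arbitrary arrangements in every dimension $d\ge3$: there is an $\varepsilon=\varepsilon(d)>0$ such that, for large $k$, every $k$-fold packing has density at most $k-k^\varepsilon$ and every $k$-fold covering has density at least $k+k^\varepsilon$. The loss already occurs inside every ball of radius $20$. Our method does not apply in the plane.

**Keywords.** Multiple coverings, Multiple packings, Density, One-sided discrepancy, Incidences.

## 1 Introduction and Organization

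For a family of unit balls in $\mathbb R^d$, with repetitions allowed, let $N(x)$ be the number of members that contain $x$.

**Definition.** The family is a *$k$-fold packing* if $N\le k$ almost everywhere, and a *$k$-fold covering* if $N\ge k$ almost everywhere. Its upper and lower *densities* are the upper and lower limits of the mean of $N$ over $B(0,R)$ as $R\to\infty$. Let $\delta_k$ be the supremum of the upper densities of $k$-fold packings, and $\vartheta_k$ the infimum of the lower densities of $k$-fold coverings.

Clearly $\delta_k\le k\le\vartheta_k$. We call $k-\delta_k$ and $\vartheta_k-k$ the *gaps*.

**Theorem A.** [C76, G86] *In every fixed dimension, both gaps are $O(k^{1-1/d})$.*

If the centers form a lattice, then $N$ has an explicit Fourier series, and this leads to lower bounds. See also [Y84, PS01].

**Theorem B.** [Bo79] *If $d\not\equiv1\pmod 4$ and only lattice arrangements are allowed, then both gaps are at least $c_dk^{(d-1)/(2d)}$.*

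Much less is known for arbitrary arrangements. Few [F64] gave packing bounds that are useful when $d$ is large compared to $k$. G. Fejes Tóth gave bounds for every $k$.

**Theorem C.** (i) [FT76] *In the plane, $\delta_k\le\frac\pi6\cot\frac\pi{6k}$ and $\vartheta_k\ge\frac\pi3\csc\frac\pi{3k}$.*

(ii) [FT79] *In every dimension $d\geq2$, we have $\delta_k<k<\vartheta_k$.*

The gaps guaranteed by (i) tend to zero. The mean square methods of discrepancy theory [B87] do not help directly, because they average over the radius and do not control the sign of the error. One-sided irregularities, which go back to a problem of Schmidt, were studied by Beck [B89]. To our knowledge, no lower bound of the form $k^\varepsilon$ was known for either gap in any dimension. Our main result provides one.

**Theorem 1.1.** *For every $d\ge3$ there is an $\varepsilon>0$ such that, for all sufficiently large $k$,*
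$$\delta_k\le k-k^\varepsilon\qquad\text{and}\qquad\vartheta_k\ge k+k^\varepsilon .$$

With Theorem A, this shows that both gaps are $k^{\Theta(1)}$. We prove a local statement. Theorem 1.1 follows from it by averaging over the translates of $B(0,20)$ and halving $\varepsilon$.

**Theorem 1.2.** *For every $d\ge3$ there is an $\varepsilon>0$ such that the following holds for large $k$. If $N-k$ does not change sign in $B(0,20)$, apart from a null set, then*
$$\int_{B(0,20)}|N-k|>k^\varepsilon .$$

Applying Theorem 1.1 to periodic arrangements, with $k$ equal to the maximum or the minimum of $N$, we obtain a one-sided discrepancy bound for a single radius.

**Corollary 1.3.** *Take $n$ points in the unit torus of dimension $d\ge3$ and a ball $B$ of radius less than $1/2$. If $\mu=n|B|$ is large, then some translate of $B$ contains at least $\mu+\mu^\varepsilon/2$ of the points, and some translate contains at most $\mu-\mu^\varepsilon/2$.*

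The idea is to integrate the nonnegative function $|N-k|$ against $1$, $\Psi$ and $\Psi^2$, where $\Psi$ is a sum of oscillating functions supported near the spheres. The jumps of $N$ make the second integral large. The third is small unless many triples of spheres meet with nearly dependent normals. Once such triples are excluded, the Cauchy–Schwarz inequality shows that the first integral is large.

Test functions of this kind come from Roth [R54], and turning a one-sided bound into information about triples is familiar from the cosine problem [R73]. Counting tangencies with thin boxes follows Wolff [W97]. Weighted incidence bounds like Claim 4.3 appear in Székely [Sz97]. Apart from standard analysis, the only result that we assume is the following extension of the Szemerédi–Trotter theorem.

**Theorem D.** [FPSSZ17] *Let the vertex classes of a $K_{2,2}$-free bipartite graph be sets of $m$ and $n$ points of $\mathbb R^2$. If adjacency is a semi-algebraic relation of bounded description complexity, then the graph has $O((mn)^{2/3}+m+n)$ edges.*

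In Section 2 we show that the centers are spread out, and in Section 3 that the normals are. Section 4 deals with nearly dependent triples. In Section 5 we pass to a small window, where the spheres can be replaced by hyperplanes. The proof is completed in Section 6.

## 2 Basic Estimates

### 2.1 Preparation

Fix $d\ge3$ and a large constant $\Lambda=\Lambda(d)$. Put
$$V=k^{1/\Lambda},\quad L=V^{1/\Lambda},\quad U=L^{1/\Lambda},\quad \ell=U^{1/\Lambda},\quad w=\ell^{1/\Lambda},\quad g=w^{1/\Lambda},$$
$$v=V/k,\qquad\lambda=L/k,\qquad\sigma_0=k^{-0.3}.$$
We prove Theorem 1.2 with $\varepsilon=\Lambda^{-6}$. Suppose for a contradiction that $F=|N-k|$ satisfies $\int_{B(0,20)}F\le g$. By hypothesis, $F=\pm(N-k)$ with a fixed sign.

The letters $c$ and $C$ denote small and large positive constants that may change from line to line. When they occur as exponents, they do not depend on $\Lambda$. Thus $g^C\le w^c$, $w^C\le\ell^c$, and so on, provided that $\Lambda$ is large. We write $X\lesssim Y$ for $X\le CY$, and $X\lessapprox Y$ for $X\le g^CY$. The latter absorbs powers of $\log k$.

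Let $P$ be the multiset of centers in $B(0,19)$. The bound on $\int F$ shows that $|P|\lesssim k$ and $|P\cap B(0,2)|\gtrsim k$. For $p\in P$, put
$$\rho_p(x)=|x-p|-1,\qquad n_p(x)=\frac{x-p}{|x-p|},\qquad S_p(t)=\{x:|\rho_p(x)|\le t\}.$$
At a given point $x$, define
$$\alpha(q,r)=|n_q\wedge n_r|,\qquad\gamma(p;q,r)=\operatorname{dist}\big(n_p,\operatorname{span}(n_q,n_r)\big).$$

The isometries that fix $q$ and $r$ move $x$ along a $(d-2)$-sphere, which we call an *orbit* of $q,r$. Write $x=o+h\omega$ and $p=o'+be$, where $o,o'$ are on the line $qr$ and $\omega,e$ are unit vectors perpendicular to it. Along the orbit,
$$|x-p|^2=\text{const}-2hb\,(e\cdot\omega),\quad \gamma(p;q,r)=\frac{b\,|e\wedge\omega|}{|x-p|},\quad\alpha(q,r)=\frac{h\,|q-r|}{|x-q||x-r|}.\tag{1}$$
Note that $\gamma(p;q,r)$ is the length of the gradient of $\rho_p$ along the orbit.

Cylindrical coordinates show that, under Lebesgue measure, the distances from $x$ to two points, or to three noncollinear points, have joint densities proportional to
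$$\frac{|x-q||x-r|\,h^{d-3}}{|q-r|}\qquad\text{and}\qquad\frac{|x-p||x-q||x-r|\,\tilde h^{d-4}}{\operatorname{area}(pqr)},\tag{2}$$
where $\tilde h$ is the distance from $x$ to the plane $pqr$. In particular, for $t,t'\le1/2$,
$$|S_q(t)\cap S_r(t')|\lesssim\frac{tt'}{|q-r|+t+t'}.\tag{3}$$

We will also use the following observation. If $x\in S_p(t)\cap S_q(t)\cap S_r(t)$, all three values of $\alpha$ are at least $s$, and $t=o(s^3)$, then $\operatorname{area}(pqr)\gtrsim s^3$, and so $b\gtrsim s^3$. Indeed, a triangle inscribed in a unit sphere has area at least a quarter of the product of its sides.

### 2.2 Large scales

**Lemma 2.1.** *Let $y\in B(0,10)$ and $s\ge\sigma_0$.*

(i) *We have $|P\cap B(y,s)|\lesssim ks^2$.*

(ii) *If $d=3$ and $t_0\in\{1,2\}$, then $O(ks)$ centers $p$ satisfy $\big||p-y|-t_0\big|\le s$.*

**Proof.** We may assume that $s$ is small. Consider a sphere of radius $t$ and a unit ball whose centers are at distance $r\le30$. The fraction of the sphere that lies in the ball is
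$$A_r(t)=\Phi(\zeta(t)),\qquad\zeta(t)=\frac{t^2+r^2-1}{2tr},$$
where $\Phi(\zeta)$ is the probability that the first coordinate of a random unit vector exceeds $\zeta$. Since $d\ge3$, the function $\Phi$ is nonincreasing, Lipschitz and convex on $[0,\infty)$. For $t\ge1$ we have $\zeta\ge0$ and $\zeta''\le r$. Hence $A_r''\ge-C$ there, in the sense of distributions.

It follows that $A_r(1)-2A_r(1+s)+A_r(1+2s)\ge-Cs^2$. For $r\le s$, this expression equals $\Phi(r/2)\ge c$. Put $r=|p-y'|$, sum over $p\in P$, and average over $y'\in B(y,s/2)$. The result is a second difference of spherical means of $N-k$. The averaged spherical measures have density $O(1/s)$, so the result is $O(g/s)$. Therefore
$$|P\cap B(y,s/2)|\lesssim ks^2+g/s\lesssim ks^2.$$

If $d=3$, then $\Phi$ has a corner at $1$. For $r$ close to $t_0$, the derivative $A_r'$ consequently jumps by at least $c$ at $t=r+1$. Repeat the argument with the second difference of step $4s$ about $t_0+1$. Each center counted in (ii) contributes at least $cs-Cs^2$, which proves (ii). $\square$

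For $q\in B(0,10)$ and small $s,t,t'$, we deduce
$$\sum_p\big|S_p(t)\cap S_q(t')\cap\{|n_p+n_q|\le s\}\big|\lesssim ktt'(s+t+t'+\sigma_0).\tag{4}$$
For $d=3$ this follows from (ii), since $|p-q|=2+O(s+t+t')$. For $d\ge4$ it follows from (2), since $h\lesssim s$.

Call two centers *twins* if their distance is at most $k^{-0.55}$. The ball $B(q,\sigma_0)$ contains $O(k^{0.4})$ centers. Thus (3), (4) and (i) give, for $t\le\sigma_0$ and $s\le1$,
$$\sum_{p\text{ not a twin of }q}\big|S_p(t)\cap S_q(t)\cap\{\alpha(p,q)\le s\}\big|\lesssim kt^2(s+k^{-0.05}).\tag{5}$$

### 2.3 Small scales

**Lemma 2.2.** *If $w/k\le u\le\sigma_0$, then all but $O(k(ku)^{-c})$ centers $q\in B(0,6)$ satisfy $|P\cap B(q,u)|\le(ku)^{1-c}$.*

**Proof.** Fix a smooth even function $0\le\varphi\le1$ that equals $1$ on $[-2,2]$ and vanishes outside $[-3,3]$. Put $\varphi_t=t^{-1}\varphi(\cdot/t)$. Let $\mu=(ku)^{-c}$ with $c$ small, and let $\beta=\mu^2$. For a unit vector $e$, define
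$$\psi_e(n)=\varphi(|n-e|/\beta),\qquad a_e^t(x)=\frac1k\sum_p\psi_e(n_p(x))\,\varphi_t(\rho_p(x)).$$
Choose $u'=2^ju\in(\sigma_0/2,\sigma_0]$. We first show that $\mathcal E_e=(a_e^u-a_{-e}^u)-(a_e^{u'}-a_{-e}^{u'})$ satisfies
$$\int_{B(0,8)}|\mathcal E_e|\lesssim\beta^{-C}\Big(\frac g{ku}+\sigma_0\Big).\tag{6}$$

Define $\Gamma$ by its Fourier transform,
$$\widehat\Gamma(\xi n)=i\xi\,\big(\psi_e(n)-\psi_{-e}(n)\big)\big(\widehat\varphi(\xi)-\widehat\varphi(2\xi)\big),\qquad |n|=1,\ \xi\in\mathbb R.$$
The right side is invariant under $(\xi,n)\mapsto(-\xi,-n)$ and vanishes to third order at $\xi=0$. A dyadic decomposition and integration by parts give $|\Gamma(y)|\lesssim\beta^{-C}(1+|y|)^{-d-3}$. Thus $\Gamma_t=t^{-d-1}\Gamma(\cdot/t)$ satisfies
$$\int\Gamma_t=0,\qquad\int|\Gamma_t|\lesssim\beta^{-C}/t,\qquad\int|\Gamma_t(y)||y|^2dy\lesssim\beta^{-C}t.$$
By the projection-slice theorem,
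$$\int_{\rho+n\cdot y\le0}\Gamma_t(y)\,dy=\big(\psi_e(n)-\psi_{-e}(n)\big)(\varphi_t-\varphi_{2t})(\rho).$$

For fixed $p$ and $y$, the conditions $\rho_p(x+y)\le0$ and $\rho_p(x)+n_p(x)\cdot y\le0$ disagree on a set of $x\in B(0,8)$ of measure $O(|y|^2)$. Summing over $p$, we find that $(a_e^t-a_{-e}^t)-(a_e^{2t}-a_{-e}^{2t})$ differs from
$$k^{-1}\int_{|y|\le1}\Gamma_t(y)\big(N(x+y)-k\big)\,dy$$
by $O(\beta^{-C}t)$ in $L^1(B(0,8))$. The displayed function has norm $O(\beta^{-C}g/(kt))$. Summing over $t=u,2u,\dots,u'/2$ proves (6).

Write $a=a_e^u$ and $a'=a_{-e}^u+a_e^{u'}$. Since $a\le a'+|\mathcal E_e|$,
$$a\,\mathbf 1_{\{a\ge\mu\}}\le2|\mathcal E_e|+2aa'/\mu.$$
Integrate over $x\in B(0,8)$ and over $e$, and divide by $\beta^{d-1}$. The product $aa'$ involves only pairs whose normals are within $6\beta$ of being equal or opposite. By (3), (4) and Lemma 2.1(i), its normalized integral is $O(\beta)$.

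If $|P\cap B(q,u)|>\mu ku$, then $a\ge\mu$ whenever $x\in S_q(u)$ and $|e-n_q(x)|\le\beta$. The term of $q$ in $a$ therefore contributes at least $c/k$ to the left side. Hence the number of such $q$ is at most
$$Ck\Big(\beta/\mu+\beta^{-C}\big(g/(ku)+\sigma_0\big)\Big)\lesssim k\mu.\qquad\square$$

Let $P[u]$ consist of the centers in $B(0,6)$ that satisfy the bound of Lemma 2.2 at every scale $2^ju\le\sigma_0$, $j\ge0$. It omits $O(k(ku)^{-c})$ centers of $B(0,6)$. For $q\in P[u]$ and $u\le t\le1$, a dyadic summation using both lemmas gives
$$\sum_{p:\,|p-q|\le s}\frac1{|p-q|+t}\lesssim k\big(s+(kt)^{-c}\big).\tag{7}$$

## 3 Distribution of the Normals

In Sections 3 and 4, all centers are taken from $P^*=P[v]$. A *plane* means a two-dimensional linear subspace.

Let $H(x,t)$ be the number of centers with $x\in S_p(t)$. Let $m(x,t,\theta)$ be the largest number of these centers whose normals $n_p(x)$ lie within $\theta$ of a common plane.

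**Lemma 3.1.** *Let $K\ge1$ be a constant.*

(i) *For every measurable set $E$, we have $\int_EH(y,Kv)^2dy\lesssim V^2(|E|^c+V^{-c})$.*

(ii) *If $V^{-c}\le\theta\le c$, then there are a function $M\ge0$ with $\int M\lesssim\theta^c$ and a set $X$ with $|X|\lesssim V^{-c}$ such that*
$$m(y,Kv,K\theta)\lesssim V\big(M(z)+\theta\big)\qquad\text{whenever }y\notin X\text{ and }|y-z|\le\sigma_0 .$$

**Proof.** Partition $P^*$ into parts $P_j$ of diameter at most $1$. Put
$$Z_j^t(x)=\frac1{2kt}\,\#\{p\in P_j:x\in S_p(t)\}.$$
We claim that, for $v\le t\le\sigma$ and $\sigma_0\le\sigma\le1/100$,
$$\sum_j\|Z_j^t-Z_j^\sigma\|_2^2\lesssim\sigma+V^{-c}.\tag{8}$$
A pair $p,q$ in one part, at distance $s$, contributes $k^{-2}\int\kappa(\rho_p)\kappa(\rho_q)$, where $\kappa$ is the difference of the uniform densities on $[-t,t]$ and $[-\sigma,\sigma]$. For $s\le10\sigma$, the integral is $O(1/(s+t))$, and we apply (7). For $s>10\sigma$, use
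$$4h^2=\big(1-(\rho_p-\rho_q)^2/s^2\big)\big((2+\rho_p+\rho_q)^2-s^2\big).$$
This shows that the first density in (2) is constant up to a relative error $O(\sigma+\sigma^2/s^2)$. As $\int\kappa=0$, the integral is $O(\sigma/s+\sigma^2/s^3)$. Summing by Lemma 2.1(i) proves (8).

For (i), use a bounded number of parts and the trivial bound $Z_j^\sigma\lesssim1/\sigma$. This gives
$$\int_E(H/V)^2\lesssim|E|\sigma^{-2}+\sigma+V^{-c}.$$
Now choose the admissible $\sigma$ closest to $|E|^{1/3}$.

For (ii), partition by a grid of side $\theta$. The centers counted by $m(x,t,K\theta)$ lie within $O(\theta)$ of a unit circle, so they belong to $O(1/\theta)$ parts. By (8) and Cauchy–Schwarz, for $\sigma\le\theta$,
$$\frac{m(x,t,K\theta)}{kt}\lesssim\frac{m(x,\sigma,C\theta)}{k\sigma}+\theta^{-1/2}\mathcal E(x),\qquad\|\mathcal E\|_2^2\lesssim\sigma+V^{-c}.\tag{9}$$
Apply this with $t=Kv$ and $\sigma=\sigma_0$. Take $X=\{\mathcal E>\theta^{3/2}\}$ and $M(z)=m(z,2\sigma_0,C'\theta)/(k\sigma_0)$, with $C'$ large. Everything in (ii) follows except the bound on $\int M$. By a second application of (9), with $t=2\sigma_0$, it remains to prove
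$$\int m(x,\sigma,C\theta)\,dx\lesssim k\sigma\theta^c\qquad\text{for }\sigma=\theta^{3/2}.\tag{10}$$

Let $s$ be a small fixed power of $\theta$. Among the centers counted by $H(x,\sigma)$, let $J(x)$ count the ordered pairs with $\alpha\le s$, including equal pairs. Let $J'(x)$ count the ordered triples with all values of $\alpha$ greater than $s$ and with $\gamma\le C\theta/s$. Then $m^3\le3Jm+J'$, so $m\lesssim J^{1/2}+J'^{1/3}$. By (3), (4) and Lemma 2.1(i), we have $\int J\lesssim(k\sigma)^2s$.

To estimate $\int J'$, fix $q,r$ and an orbit. Every $p$ that occurs has $b\gtrsim s^3$. By (1), it occurs on a fraction $O((\theta/s^4)^{d-2})$ of the orbit. If $d\ge4$, the sum of these fractions is $O(k\theta^2s^{-C})$.

If $d=3$, divide the orbit into $O(\sigma^{-1/2})$ arcs of angle at most $\sqrt\sigma$. When $p$ occurs on an arc, we have $|\rho_p|\lesssim\sigma+\sqrt\sigma\,\theta/s\lesssim\sigma$ on the whole arc. Lemma 2.1(ii) allows $O(k\sigma)$ such centers per arc, hence $O(k\sqrt\sigma)$ in all.

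In both cases the sum of the fractions is $O(k\sigma\theta^{1/4}s^{-C})$. Since $\sum_{q,r}|S_q(\sigma)\cap S_r(\sigma)|\lesssim(k\sigma)^2$, we get $\int J'\lesssim(k\sigma)^3\theta^{1/4}s^{-C}$. Hölder's inequality on $B(0,8)$ gives (10). $\square$

## 4 Triples with Nearly Dependent Normals

Put $\tau=L^{10}\sqrt v$. We treat separately the triples with $\gamma$ above and below this threshold.

### 4.1 Transversal triples

**Lemma 4.1.** *Let $1/L\le\theta\le c$. There is a set $E_\theta$ of measure $O(\theta^c)$ with the following property. Let $O\subset S_q(3\lambda)\cap S_r(3\lambda)$ be an orbit with $\alpha(q,r)\ge L^{-4}$, and let $O'$ be its part within distance $\lambda$ of the complement of $E_\theta$. Then, for $t\le\lambda$,*
$$\sum_p\big|\{x\in O'\cap S_p(t):\tau\le\gamma(p;q,r)\le\theta\}\big|\lesssim kt\,\theta^c\,|O|\log k,$$
*where measure on $O$ is $(d-2)$-dimensional.*

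**Proof.** Call the orbits in the statement *admissible*. For a fixed pair $q,r$, they have radius $h\gtrsim L^{-4}$ and lie within $O(\lambda L^4)=o(v)$ of one another. Take $M$ and $X$ from Lemma 3.1, with $K$ large.

Consider a dyadic range $\gamma_0/2\le\gamma\le\gamma_0$ with $\tau\le\gamma_0\le\theta$, and put $R=v/\gamma_0$. For each pair, cover one admissible orbit by balls of radius $R$ centered at a maximal $R$-separated subset of it. Intersect the doubled balls with the $v$-neighborhood of this orbit, and call the resulting sets *cells*. They have volume of order $v^2R^{d-2}$, have bounded overlap, and cover all admissible orbits of the pair.

Suppose that $p$ is counted, in this range of $\gamma$, at a point $x$ of a cell. Let $y$ be any point of the same cell. The projection of $y-x$ to $\operatorname{span}(n_q(x),n_r(x))$ has length $O(v+R^2/h)=O(v)$. Hence
$$|\rho_p(y)|\lesssim v+\gamma_0R+R^2\lesssim v.$$
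The span varies by $O(R/h)=O(\gamma_0)$ over the cell. So at most $m(y,Kv,K\theta)$ centers are counted in the cell.

Let $E_\theta$ consist of the points where $M>\theta^{c'}$, for a small $c'$, together with the $\lambda$-neighborhoods of those parts of admissible orbits that lie in cells contained in $X$. Such a cell $T$ contributes volume $O(L^C(\lambda/v)^2|T|)$. For each $\gamma_0$, the sum of their volumes over all pairs is at most
$$C\int_XH(y,2v)^2dy\lesssim V^{2-c}.$$
Thus $|E_\theta|\lesssim\theta^c+L^CV^{-c}\log k\lesssim\theta^c$.

A cell that meets $O'$ contains a point $y\notin X$, and $y$ is within $\sigma_0$ of a point where $M\le\theta^{c'}$. Therefore $O(V\theta^c)$ centers are counted in it. The level sets of $\rho_p$ on $O$ are $(d-3)$-spheres, so the coarea formula bounds the contribution of each center by
$$CtR^{d-3}/\gamma_0=C(t/v)R^{d-2}.$$
Sum over the cells and over $\gamma_0$. $\square$

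### 4.2 Tangent triples

A nearly tangent triple stays close together over a long distance. If such triples were common, too many normals would therefore be coplanar at the larger scale $v$.

**Lemma 4.2.** *Let $E$ be the set of points $z$ that lie in some $S_p(2\lambda)\cap S_q(2\lambda)\cap S_r(2\lambda)$, where at $z$ all three values of $\alpha$ are at least $L^{-3}$ and $\gamma(p;q,r)\le2\tau$. Then $|E|=o(1)$.*

**Proof.** Choose a maximal $\tau$-separated family of planes $\Pi$. Let $E_\Pi$ consist of the points of $E$ that have a witnessing triple with normals within $C\tau$ of $\Pi$. Let $T_\Pi$ be the product of the disc of radius $v$ in $\Pi$ and the ball of radius $v/\tau$ in $\Pi^\perp$. Then
$$|E|\le\int\Theta(y)\,dy,\qquad\Theta(y)=\sum_\Pi\frac{|E_\Pi\cap(y+T_\Pi)|}{|T_\Pi|}.$$

If a triple contributes to the term of $\Pi$, then its members are counted by $H(y,Kv)$, for a constant $K$. Their normals at $y$ are within $C\tau$ of $\Pi$, and their values of $\alpha$ at $y$ are at least $L^{-3}/2$. In particular, a given pair $q,r$ contributes for at most $L^C$ planes.

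On each slice of $y+T_\Pi$ parallel to $\Pi$, the derivative of $(\rho_q,\rho_r)$ is within $O(\tau)$ of a fixed matrix whose determinant has absolute value at least $cL^{-3}$. So $S_q(2\lambda)\cap S_r(2\lambda)$ occupies a fraction at most $L^C/V^2$ of the box. Consequently,
$$\Theta(y)\le L^CH(y,Kv)^2/V^2 .$$

By Lemma 3.1(i), we may therefore discard any set of points $y$ of measure $O(V^{-c})$. Using Lemma 3.1(ii), Markov's inequality and (5), we may assume the following, with a small constant $c_1$ and $\eta=c_1/20$.

* $m(y,Kv,k^{-0.1})\le V^{1-c_1}$.
* $H(y,Kv)\le V^{1+\eta}$.
* Any two centers counted by $H(y,Kv)$ are twins or have $\alpha\ge V^{-3}$ at $y$.

It suffices to show that $\Theta(y)=o(1)$ uniformly for these $y$.

**Case 1:** $d\ge4$. At most $V^{3+2\eta-c_1}$ triples contribute. Each has area at least $L^{-C}$, and $\tilde h\le L^C\tau$ at the points that it witnesses. By (2), these points have total volume at most
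$$L^C\lambda^3\tau^{d-4}\le L^CV^{-3}|T_\Pi|.$$
Thus $\Theta(y)\le L^CV^{2\eta-c_1}=o(1)$.

**Case 2:** $d=3$. Being twins is an equivalence relation on the centers counted by $H(y,Kv)$. Give the $i$th class a weight $a_i$, equal to its size divided by $V$, and the normal $n_i$ of one of its members at $y$. Then
$$1/V\le a_i\le V^{-c_1},\qquad\sum a_i\le V^\eta.$$

The members of a contributing triple belong to distinct classes. Rename them so that $p$ is in the heaviest class, whose weight lies in a dyadic interval $(a/2,a]$. Fix $\Pi,q,r$ and this class, and let $p_0$ be one of its contributing members.

For every $p$ in the class, $\rho_p-\rho_{p_0}$ varies over the box by $O(k^{-0.55}\sqrt v)=o(\lambda)$. Hence at all points witnessed by $q,r$ and this class, $\rho_{p_0}$ belongs to a set of measure $O(aV\lambda)=O(aLv)$. By (1), $|x-p_0|^2$ is a sinusoid of amplitude at least $L^{-C}$ on each relevant orbit. Within one period, the preimage under the cosine of a set of measure $\xi$ has measure $O(\sqrt\xi)$. So the witnessed points have volume at most
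$$L^C\lambda^2\sqrt{av}\le L^CV^{-2}\sqrt a\,|T_\Pi|.$$

Let $N_a(i,j)$ count the classes of weight in $(a/2,a]$ whose normals are within $k^{-0.4}$ of $\operatorname{span}(n_i,n_j)$. Combining the last estimate with the one for pairs, we obtain
$$\Theta(y)\le L^C\sum_a\ \sum_{i\ne j:\ a_i,a_j\le a}a_ia_j\min\{1,\sqrt a\,N_a(i,j)\}.\tag{11}$$

**Claim 4.3.** *For each $a$, the pairs in (11) with $N_a(i,j)>a^{-1/4}$ satisfy*
$$\sum a_ia_j\lesssim V^{4\eta}(a^{1/4}+V^{-c_1})\log V .$$

**Proof.** Keep only the classes of weight at most $a$. For $0\le t\le\lceil1/\eta\rceil$, put $\epsilon_t=k^{-0.4}V^{10t}$. Let $\mu_t(i,j)$ be the total weight of the normals within $\epsilon_t$ of $\operatorname{span}(n_i,n_j)$. For the pairs in question, these numbers lie between $a^{3/4}/2$ and $V^{-c_1}$. Hence $\mu_{t+1}\le V^\eta\mu_t$ for some $t$. At the cost of a factor $O(\log V)$, fix this $t$ and assume that $\mu\le\mu_t<2\mu$.

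Among the planes spanned by these pairs, choose a maximal family with mutual angles greater than $\epsilon_{t+1}$, and let $n$ be its size. Join a normal to a chosen plane if their distance is at most $\epsilon_t$. Two normals determine a plane joined to both up to an angle $O(\epsilon_tV^3)$, so the graph is $K_{2,2}$-free. Stereographic projection of the normals and of the poles of the planes makes it semi-algebraic as in Theorem D.

Retain the $i$th normal with probability $a_i/a$. Theorem D and Jensen's inequality give
$$n\mu/a\lesssim(nV^\eta/a)^{2/3}+V^\eta/a+n.$$
Since $\mu/a\gtrsim a^{-1/4}\to\infty$, it follows that $n\lesssim V^{2\eta}(a/\mu^3+1/\mu)$.

By maximality, both normals of each pair lie within $\epsilon_{t+1}$ of one chosen plane. The total weight of the pairs is therefore at most $n(2V^\eta\mu)^2\lesssim V^{4\eta}(a/\mu+\mu)$. This proves the claim. $\square$

The other pairs contribute at most $V^{2\eta}a^{1/4}$ to the inner sum of (11). As $a\le2V^{-c_1}$, we conclude that $\Theta(y)\le L^CV^{4\eta-c_1/4}=o(1)$. This completes the proof of Lemma 4.2. $\square$

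## 5 Reduction to Hyperplanes

We now magnify a typical ball of radius $\lambda$ by the factor $k$. Let $B=B(0,L)$.

For affine functions $\rho_p(x)=n_p\cdot x-t_p$ with $|n_p|=1$, we keep the notation $\alpha$ and $\gamma$, and put $S_p(t)=\{x\in B:|\rho_p(x)|\le t\}$. In this setting, $p$ and $q$ are *twins* if $n_p=n_q$. Let $\nu(q,t)$ count the twins $p$ of $q$, including $q$, with $|t_p-t_q|\le t$. Write $\bar\alpha=\max\{\alpha,L^{-1/4}\}$.

**Proposition 5.1.** *There are a family $\mathcal P$ of such affine functions, in which only twins have parallel normals, a subfamily $\mathcal Q$, and a function*
$$f=\mathrm{const}\pm\sum_{p\in\mathcal P}\mathbf 1_{\{\rho_p>0\}}$$
*with the following properties for $w\le t\le U^2$. Here $c_0>0$ depends only on $d$.*

(W1) *$|\mathcal P|\lessapprox L$, $\ \int_B|f|\lessapprox L^d$, and $\int_B\max\{-f,0\}\le k^{-0.4}$.*

(W2) *$|\mathcal Q|\gtrsim L$. Every $q\in\mathcal Q$ has $|t_q|\le L/100$ and $\nu(q,t)\le t^{1-c_0}$.*

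(W3) *For $q\in\mathcal Q$ and $L^{-1/4}\le s\le1$,*
$$\sum_{p:\ 0<\alpha(p,q)\le s}|S_p(t)\cap S_q(t)|\lessapprox st^2L^{d-1}.$$

(W4) *For $\theta\in\{L^{-1/8},\ell^{-1/20}\}$,*
$$\sum\big|S_p(4t/\bar\alpha(q,r))\cap S_q(t)\cap S_r(t)\big|\lessapprox t^3\theta^cL^d,$$
*where the sum is over the triples that contain no twins and have $\gamma(p;q,r)\le\theta$.*

**Proof.** We start with the spheres. Let $\mathcal Q_z$ consist of the centers $q\in P[w/k]\cap B(0,2)$ with $|\rho_q(z)|\le\lambda/100$. We have $\int|\mathcal Q_z|\,dz\gtrsim L$, while (3) and (7) give $\int|\mathcal Q_z|^2dz\lesssim L^2$. Hence $|\mathcal Q_z|\gtrsim L$ on a set $Z\subset B(0,4)$ of measure at least $c$.

Put $\mathcal P_z=\{p\in P:|\rho_p(z)|\le2\lambda\}$. Remove from $Z$ the set $E$ of Lemma 4.2 and the two sets $E_{2\theta}$ of Lemma 4.1. Also remove the points where $\mathcal P_z\not\subset P^*$, and those where two non-twins of $\mathcal P_z$ have $\alpha<L^{-3}$. The last two sets have measure $O(LV^{-c})$ and, by (5), $O(1/L)$. Altogether we remove measure $o(1)$.

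For each remaining $z$, the twins in $\mathcal P_z$ form classes. Give every member of a class the normal at $z$ of one representative, and put $t_p=-k\rho_p(z)$. On $B$, the resulting affine function differs from $k\rho_p(z+x/k)$ by at most $k^{-1/2}$. For non-twins, the values of $\alpha$ and $\gamma$ change by at most $k^{-1/2}$. Let $f$ be obtained from $F(z+x/k)$ by replacing these balls with the corresponding halfspaces. Then
$$\int_B|f(x)-F(z+x/k)|\,dx\lesssim|\mathcal P_z|\,L^{d-1}k^{-1/2}.$$

Choose $z$ uniformly from $Z$. The means of $|\mathcal P_z|$ and $\int_BF(z+x/k)\,dx$ are $O(L)$ and $O(gL^d)$. By (5), the mean of the left side of (W3), summed over $q\in\mathcal Q_z$, is $O(st^2L^d)$. By (2) and (7), the mean of $\sum_{q\in\mathcal Q_z}\nu(q,t)$ is at most
$$C\sum_{q\in P[w/k]}\ \sum_{p\text{ twin of }q}\frac{\lambda\,t/k}{|p-q|+t/k}\lesssim Lt^{1-c}.$$

For (W4), observe that $z\notin E$. So every triple of non-twins in $\mathcal P_z$ has $\gamma\ge\tau$ throughout $B(z,\lambda)$, and Lemma 4.1 applies on each orbit. In terms of the original spheres, the mean of the left side of (W4) is at most
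$$CL^d\,t\,\theta^c\log k\sum_{q,r\in P^*\text{ non-twins}}\ \int_{S_q(2t/k)\cap S_r(2t/k)}\frac{dx}{\bar\alpha(q,r)}\lesssim L^dt^3\theta^c\log^2k.$$
In the last step we applied (5) to each dyadic range of $\bar\alpha$.

By monotonicity, it is enough to consider $O(\log^2k)$ dyadic values of $(s,t)$. Markov's inequality gives a $z$ for which none of these quantities exceeds $g$ times its mean. Take $\mathcal P=\mathcal P_z$. A second application of Markov's inequality shows that most $q\in\mathcal Q_z$ satisfy (W3) and $\nu(q,t)\lessapprox t^{1-c}$ for all $s,t$. Let them form $\mathcal Q$. Since $t\ge w$, this also gives (W2). $\square$

## 6 Arrangements of Hyperplanes - Proof of Theorem 1.2

We show that the arrangement of Proposition 5.1 cannot exist. All test functions below are bounded by $L^C$. By (W1), replacing $f$ by $|f|$ therefore changes each integral by $o(1)$.

Fix a smooth function $0\le\chi_*\le1$ that equals $1$ on $B(0,1/2)$ and is supported in $B(0,1)$. Put $\chi_{z,R}(x)=\chi_*((x-z)/R)$.

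Call a window $(z,R)$ *tame* if $B(z,2R)\subset B$, the number of hyperplanes meeting $B(z,2R)$ is $\lessapprox R$, and $\int_{B(z,2R)}|f|\lessapprox R^d$. On $B(z,2R)$ we then have $|f|\lessapprox R$. When expanding $f$ there, we absorb the other hyperplanes into the constant term, which is also $\lessapprox R$ in absolute value. The window $(0,L/8)$ is tame.

A *profile of width $T$* is a Lipschitz function $\kappa$ supported in $[-T,T]$, with $\int\kappa=0$ and $|\kappa'|\lesssim1$. Its derivative is orthogonal to affine functions. Hence, for every smooth $Y$,
$$\Big|\int\kappa'Y\Big|\lesssim T^3\sup|Y''|.\tag{12}$$

### 6.1 Two estimates for profiles

**Lemma 6.1.** *Let $(z,R)$ be tame, and let $q\in\mathcal Q$ satisfy $|\rho_q(z)|\le R/4$. Let $\kappa$ be a profile of width $T$, where $w\le T\le\min\{U^2,R/4\}$. Put $Y_q=\int_{\{\rho_q=0\}}\chi_{z,R}$, which has order $R^{d-1}$. Then*
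$$\int\chi_{z,R}\,f\,\kappa'(\rho_q)=\mp Y_q\sum_{p\text{ twin of }q}\kappa(t_p-t_q)+\mathcal E_q,$$
*where*
$$|\mathcal E_q|\lessapprox T^3R^{d-3/2}+\sum_{p:\ 0<\alpha(p,q)\le R^{-1/4}}|S_p(2T)\cap S_q(T)\cap B(z,2R)|.$$

**Proof.** Expand $f$, and put $Y(a)=\int_{\{\rho_q=a\}}\chi_{z,R}$. On $[-T,T]$ we have $Y=Y_q+O(TR^{d-2})$. The at most $T$ twins with $|t_p-t_q|\le T$ therefore give the main term, with total error $O(T^3R^{d-2})$. By (12), the other twins and the constant term contribute $\lessapprox T^3R^{d-2}$.

Suppose that $\alpha(p,q)>R^{-1/4}$. Move the hyperplane $\rho_q=0$ along a vector $e\perp n_p$ with $e\cdot n_q=1$ and $|e|\le R^{1/4}$. This preserves the indicator of $p$. Hence the integral of $\chi_{z,R}\mathbf 1_{\{\rho_p>0\}}$ over $\rho_q=a$ has second derivative $O(R^{d-5/2})$. Apply (12) and sum over $p$.

For the remaining $p$, integrate along the segments that cross $S_q(T)$ perpendicularly. The segments on which the indicator is constant contribute $O(T^3R^{d-3})$ by (12). Every other segment that meets the support of $\chi_{z,R}$ lies in $S_p(2T)\cap B(z,2R)$. $\square$

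Let $\beta$ be a smooth radial probability density that is positive exactly on the open unit ball. Let $\bar\beta$ be its one-dimensional marginal. A subscript $t$ denotes dilation by $t$, normalized to integral $1$.

**Lemma 6.2.** *Let $A\ge1$ be a constant and $w\le t\le U$. Let $\kappa=\bar\beta*\kappa_0$, where $|\kappa_0|\lesssim1$, $\int\kappa_0=0$, and $\kappa_0$ vanishes outside $[-A,A]$. Suppose that*

* *$Q\subset\mathcal Q$, $|Q|\ge L/U^2$, and distinct twins in $Q$ are more than $2At$ apart;*
* *$\chi$ is supported in $B(0,L/5)$, with $0\le\chi\lesssim1$ and $|\nabla\chi|\lesssim1/R$;*
* *$|f|\lessapprox R$ within distance $2t$ of the support of $\chi$.*

*Then*
$$\Big|\sum_{q\in Q}\int\chi\,f\,t^{-1}\kappa'(\rho_q/t)\Big|\lessapprox L^d\sqrt{|Q|/L}.$$

**Proof.** Put $\mathbf W=\sum_{q\in Q}\kappa_0(\rho_q/t)\,n_q$ and $G=t\,|\nabla\beta_t*(\chi f)|$. The sum in the statement equals $\int\chi f\operatorname{div}(\beta_t*\mathbf W)$, so its absolute value is at most $t^{-1}\int G|\mathbf W|$.

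By (W1), $\int G\lessapprox L^d$. Also, $G(x)$ is at most a constant times the oscillation of $\chi f$ on $B(x,t)$. Therefore
$$G\lessapprox\chi_{0,L/2}\Big(t+\sum_p\mathbf 1_{S_p(t)}\Big).$$
By Cauchy–Schwarz, it suffices to show that
$$\int\chi_{0,L/2}\Big(t+\sum_p\mathbf 1_{S_p(t)}\Big)|\mathbf W|^2\lessapprox t^2|Q|L^{d-1}.\tag{13}$$

Expand $|\mathbf W|^2$ over pairs $q,r$. The terms with $q=r$ satisfy (13), by (W2) and (W3). Distinct twins have disjoint supports. For the remaining terms, put $\theta=L^{-1/8}$.

**Case 1:** *The summand $t$, and the $p$ that are twins of $q$ or $r$.* For each pair, only $O(t)$ such $p$ contribute. By (W3), the pairs with $\alpha(q,r)\le\theta^2$ give $\lessapprox t^3\theta^2L^d$.

For the other pairs, suppose by symmetry that the extra factor depends only on $\rho_q$. Integrate along a vector $e\perp n_q$ with $e\cdot n_r=1$ and $|e|\le\theta^{-2}$. Since $\int\kappa_0=0$, only the variation of $\chi_{0,L/2}$ contributes. This gains a factor $O(t/(\theta^2L))$ over the volume bound. By (W3), the total is $\lessapprox t^4L^{d-3/4}$.

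**Case 2:** *No twins, and $\gamma(p;q,r)\le\theta$.* By (W4), the total is $\lessapprox t^3\theta^cL^d$.

**Case 3:** *No twins, and $\gamma(p;q,r)>\theta$.* Consider a flat on which $\rho_q$ and $\rho_r$ are constant and which meets $B(0,3L/4)$. The slab $S_p(t)$ contains a fraction $O(t/(\theta L))$ of its part in $B$. Summing over $p$ and using (W3), the pairs with $\alpha(q,r)\le\theta^2$ give $\lessapprox t^3\theta L^d$.

For the other pairs, the same volume bound is $\lessapprox t^3L^d/\theta$. There is now a vector $e\perp n_p,n_q$ with $e\cdot n_r=1$ and $|e|\le\theta^{-3}$. Integrating along it gains a factor $O(t/(\theta^3L))$, and the total is $\lessapprox t^4L^{d-1/2}$.

The three cases together give at most $U^CL^{d-c}$. As $|Q|\ge L/U^2$, this proves (13). $\square$

### 6.2 Isolating hyperplanes

**Lemma 6.3.** *There is a set $Q\subset\mathcal Q$ with $|Q|\gtrapprox L$ such that distinct twins in $Q$ are more than $100\ell$ apart and $\nu(q,\ell)\lessapprox1$ for every $q\in Q$.*

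**Proof.** Put $\xi=1-c_0/2$. For each $q\in\mathcal Q$, choose $u=2^j\ell\in[\ell,U]$ to maximize $\nu(q,u)/u^\xi$. This ratio is at least $1/\ell$, and by (W2) it is at most $u^{-c_0/2}$. Thus $u\le\ell^{2/c_0}$. For every constant $K\ge1$, maximality now gives
$$\nu(q,Ku)\le(2K)^\xi\,\nu(q,u).\tag{14}$$

By the pigeonhole principle, $\gtrapprox L$ elements have the same $u$ and satisfy $\nu\le\nu(q,u)<2\nu$ for the same $\nu$. Fix a large constant $A\ge50$. Among these elements, choose a maximal set $Q$ in which distinct twins are more than $2Au$ apart. By (14), $|Q|\gtrapprox L/\nu$.

Take
$$\kappa_0=\mathbf 1_{[-2,2]}-\frac2A\mathbf 1_{[-A,A]},\qquad\kappa=\bar\beta*\kappa_0.$$
For $q\in Q$, inequality (14) and the choice of $A$ give
$$\sum_{p\text{ twin of }q}\kappa\Big(\frac{t_p-t_q}u\Big)\ge\nu(q,u)\Big(1-\frac2A(2A+2)^\xi\Big)\ge\frac\nu2 .$$
Apply Lemma 6.1 to the profile $\kappa(\cdot/u)$ in the window $(0,L/8)$. By (W3), each error is $o(L^{d-1})$. Comparison with Lemma 6.2 yields
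$$\nu|Q|L^{d-1}\lessapprox L^d\sqrt{|Q|/L}.$$
Thus $\nu^2|Q|\lessapprox L$, and so $\nu\lessapprox1$. $\square$

**Lemma 6.4.** *There are a tame window $(z,\ell)$ and a set $Q'\subset Q$ with $|Q'|\gtrapprox\ell$ and $|\rho_q(z)|\le\ell/4$ for $q\in Q'$, such that the following hold. Here $\chi=\chi_{z,\ell}$ and $B'=B(z,2\ell)$.*

(a) $\displaystyle\sum_{q\in Q'}\int_{S_q(w)}\chi|f|\lessapprox w\ell^d$.

(b) $\displaystyle\sum_{q\in Q'}\ \sum_{p:\ 0<\alpha(p,q)\le\ell^{-1/4}}|S_p(2w)\cap S_q(w)\cap B'|\le\ell^{d-c}$.

(c) *The sum in (W4), with $t=w$, $\theta=\ell^{-1/20}$ and all sets intersected with $B'$, is at most $\ell^{d-c}$.*

(d) *If $q,r\in Q'$ are distinct and $S_q(w)\cap S_r(w)$ meets $B(z,\ell)$, then $\alpha(q,r)\ge\ell^{-0.55}$.*

**Proof.** Choose $z$ uniformly in $B(0,L/8)$, and let $Q_z=\{q\in Q:|\rho_q(z)|\le\ell/4\}$. This set contains no distinct twins. Its size has mean $\gtrapprox\ell$ and, by (W3), second moment $\lessapprox\ell^2$. Hence $|Q_z|\gtrapprox\ell$ with probability $\gtrapprox1$. By (W1) and Markov's inequality with a larger power of $g$, there is a set $Z$ of probability $\gtrapprox1$ on which the window is also tame.

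We estimate the mean over $Z$ of the sum in (a), extended to all $q\in Q$. Put
$$\bar\chi=\ell^{-d}\int_Z\chi_{z,\ell}\,dz,\qquad\phi_t=\bar\beta_t*\bar\beta_t,\qquad I(t)=\sum_{q\in Q}\int\bar\chi\,f\,\phi_t(\rho_q).$$
For $\ell/4\le t\le\ell/2$, tameness gives $\sum_q\phi_t(\rho_q)\lessapprox1$ on the support of $\bar\chi$, so $|I(t)|\lessapprox L^d$. Furthermore,
$$\phi_t-\phi_{2t}=(\bar\beta_t+\bar\beta_{2t})*(\bar\beta_t-\bar\beta_{2t}).$$
The second factor is the derivative of an odd function bounded by $1$ and supported in $[-2t,2t]$. Lemma 6.2, with $R=\ell$ and at the scales $t$ and $2t$, gives $|I(t)-I(2t)|\lessapprox L^d$ for $w\le t\le\ell/4$. Summing over dyadic scales, we get $|I(w)|\lessapprox L^d$. Since $\phi_w\gtrsim1/w$ on $[-w,w]$, the mean in question is $\lessapprox w\ell^d$.

By (W3) and (W4), the means of the sums in (b) and (c) are $\lessapprox w^3\ell^{d-c}$.

For (d), put $t=\ell^{0.45}$. A pair in $Q_z$ that violates (d) satisfies $|S_q(5t)\cap S_r(5t)\cap B'|\gtrsim t\ell^{d-1}$. By (W3), the mean of the sum of these volumes is $\lessapprox t^2\ell^{d-0.55}$. So the mean number of such pairs is $\lessapprox\ell^{0.9}$.

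Choose $z\in Z$ for which each of these four quantities is at most five times its mean. Obtain $Q'$ from $Q_z$ by deleting one member of each pair that violates (d). $\square$

### 6.3 The final contradiction

Let $\nu=\max_{q\in Q'}\nu(q,\ell)\lessapprox1$. Choose a profile $\kappa$ of width $w$ with
$$\kappa(0)=1,\qquad\kappa\ge-\frac1{2\nu},\qquad|\kappa'|\lesssim\frac\nu w .$$
For example, take a bump of width $cw/\nu$, subtract a bump of width $w$ with the same integral, and normalize. Put
$$\Psi=\sum_{q\in Q'}\kappa'(\rho_q).$$
For every $q\in Q'$, the sum of $\kappa(t_p-t_q)$ over its twins is at least $1/2$. Lemma 6.1 and Lemma 6.4(b) give
$$\Big|\int\chi f\Psi\Big|\gtrapprox\ell^d.\tag{15}$$

We claim that
$$\int\chi f\Psi^2\lessapprox\ell^d/w.\tag{16}$$
The diagonal terms of $\Psi^2$ satisfy this bound by (a).

There are $\lessapprox\ell^2$ other pairs $q,r$, and by (d) those that contribute have $s=\alpha(q,r)\ge\ell^{-0.55}$. Fix one of them. Let $e_q,e_r$ be the basis of $\operatorname{span}(n_q,n_r)$ dual to $n_q,n_r$. Both vectors have length $1/s$. Use the coordinates
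$$x=x'+ae_q+be_r,\qquad\rho_q(x')=\rho_r(x')=0,$$
whose Jacobian is $1/s$. Expand $f$ in $\int\chi f\kappa'(\rho_q)\kappa'(\rho_r)$, and put $\theta=\ell^{-1/20}$.

**Case 1:** *$p$ is not a twin of $q$ or $r$, and $\gamma(p;q,r)>\theta$.* Add to $e_q$ and $e_r$ vectors parallel to the flat $\rho_q=\rho_r=0$, so that they become perpendicular to $n_p$. Their new lengths are $O(1/(s\theta))$, and in the new coordinates the indicator of $p$ depends only on $x'$. Applying (12) in both $a$ and $b$ bounds the term by
$$Cw^6s^{-1}\ell^{d-2}(s\theta\ell)^{-4}\lesssim w^6\ell^{d-3.05}.\tag{17}$$
The same bound holds with the indicator replaced by $1$. These terms and the constant term of $f$, summed over all pairs, contribute $\lessapprox w^6\ell^{d-0.05}$.

**Case 2:** *$p$ is not a twin of $q$ or $r$, and $\gamma(p;q,r)\le\theta$.* For fixed $x'$, consider the parallelogram $|a|,|b|\le w$, which has diameter at most $4w/s$. The parallelograms on which the indicator of $p$ is constant satisfy (17) in total. Every other parallelogram that meets the support of $\chi$ lies in
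$$S_p(4w/s)\cap S_q(w)\cap S_r(w)\cap B'.$$
By (c), these contribute $O(\ell^{d-c})$ over all triples.

**Case 3:** *$p$ is a twin of $q$ or $r$, say of $q$.* Its indicator depends only on $a$. Apart from at most $\nu$ twins, it is constant for $|a|\le w$, and (17) applies. For each exception, apply (12) in $b$ alone. This gives
$$Cw^4s^{-1}\ell^{d-2}(s\ell)^{-2}\lesssim w^4\ell^{d-2.35}.$$
The total over all pairs is $\lessapprox w^4\ell^{d-0.35}$.

Thus the off-diagonal terms add up to at most $\ell^{d-c}\le\ell^d/w$, which proves (16).

Finally, $\int\chi|f|\lessapprox\ell^d$ by tameness, and $f$ is nonnegative up to the negligible error in (W1). By (15), (16) and Cauchy–Schwarz,
$$\ell^{2d}\lessapprox\Big(\int\chi f\Psi\Big)^2\le\int\chi|f|\cdot\int\chi|f|\Psi^2\lessapprox\frac{\ell^{2d}}w .$$
Hence $w\le g^C$, with $C$ independent of $\Lambda$. Since $w=g^\Lambda$, this is a contradiction when $\Lambda$ is large. This proves Theorem 1.2, and with it Theorem 1.1. $\square$

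## 7 Concluding Remarks

The exponent given by the proof is very small, and we have not computed it. Theorem B suggests what the true value might be.

**Question 7.1.** *Are both gaps at least $k^{(d-1)/(2d)-o(1)}$ when $d\not\equiv1\pmod4$?*

The assumption $d\ge3$ is essential for our argument. In the plane any three normals are linearly dependent, so the cancellation behind (16) is not available. We nevertheless expect the conclusion to hold.

**Conjecture 7.2.** *Theorem 1.1 is also true for unit discs in the plane.*
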